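\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}

\title{Membership in Cyclic Polytopes: Young Diagrams and Sign Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cyclic polytope $C_d(n)$ is the convex hull of the points $(s,s^2,\ldots,s^d)$ for $s=1,\ldots,n$. It has at least $\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}$ facets, far too many to check one at a time, and Ziegler asked for a fast and simple combinatorial way to decide whether it contains a given point. We give two such tests. Both move among simplices indexed by Young diagrams, and both use only signs of determinants. The first makes at most $\lceil d/2\rceil(n-d-1)$ pivots. The second examines $O(d^3\log n)$ simplices, and this dependence on $n$ is optimal. As a consequence we obtain a combinatorial polynomial time algorithm for the truncated moment problem on the nonnegative integers.
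\end{abstract}
\maketitle

\section{Introduction}

The \emph{cyclic polytope} $C_d(n)$, for $n>d\geq 1$, is the convex hull of the points $(s,s^2,\ldots,s^d)$ with $s=1,\ldots,n$. These polytopes go back to Carath\'eodory~\cite{Car} and Gale~\cite{Gale}, and they have the largest face numbers among all $d$-polytopes with $n$ vertices~\cite{McM}. A point $x$ lies in $C_d(n)$ exactly when its coordinates are the first $d$ moments of a probability distribution on $\{1,\ldots,n\}$. For this reason $C_d(n)$ also arises in the theory of Chebyshev systems~\cite{KS}, in Bonferroni-type inequalities~\cite{Pre88,BP}, and in statistical mechanics~\cite{IKLS}.

The facets of $C_d(n)$ are known explicitly, but there are at least $\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}$ of them. In \emph{Lectures on Polytopes}, Ziegler poses the problem of finding a fast and simple way to decide whether a given point lies in $C_d(n)$~\cite[Problem~0.11$^*$]{Zie}. A polynomial algorithm follows from the equivalence of optimization and separation~\cite{GLS}, and the problem asks for a combinatorial test which avoids the ellipsoid method.

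The closest earlier work concerns the discrete moment problem. Pr\'ekopa~\cite{Pre88,Pre90} gave a dual simplex method whose bases consist of pairs of consecutive vertices, possibly together with the end vertices. Infusino, Kuna, Lebowitz, and Speer~\cite{IKLS} treated distributions on the nonnegative integers, with explicit conditions for $d\leq 5$ and a finite recursive procedure for larger $d$; see~\cite{IO} for distributions on all the integers. To our knowledge, no polynomial bound has been proved for these procedures. There is also an extended formulation of $C_d(n)$ of size $O(\log n)^{\lfloor d/2\rfloor}$~\cite{BFMP}, which is small when $d$ is fixed.

In this paper we solve Ziegler's problem. We give a pivot rule under which Pr\'ekopa's method stops within $\lceil d/2\rceil(n-d-1)$ pivots. We then give a deterministic test which examines only $O(d^3\log n)$ simplices, and so remains polynomial when $n$ is written in binary. The only question either test asks about $x$ is on which side of a hyperplane through $d$ vertices it lies. Both return a simplex containing $x$ when there is one, and both can be used to find a violated facet otherwise. The bounds on the number of simplices hold for every vector configuration with positive maximal minors, whatever its coordinates.

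Section~\ref{sec:bg} recalls the classical facts we need and indexes the relevant simplices by Young diagrams. In Section~\ref{sec:windows} we define the \emph{window} of a diagram and show what it reveals about the location of a solution. Section~\ref{sec:paths} uses this to reach a solution by adding boxes, and Section~\ref{sec:search} replaces the path by a weighted search. In Section~\ref{sec:cyclic} we deduce the main result, Theorem~\ref{thm:main}, prove a lower bound, and give two applications to moment problems.

The best dependence on $d$ remains to be determined. For $d\geq2$ and $n\geq 2d$, our results place the number of sign tests needed between $\Omega(d\log(n/d))$ and $O(d^3\log(n/d))$.

\section{Background}
\label{sec:bg}

We write $[n]$ for $\{1,\ldots,n\}$ and $[a,b]$ for the set of integers from $a$ to $b$. The two lemmas in this section are classical; see~\cite{GK} for the first and~\cite[Chapter~VII]{KS} for the principal representations in the second. We include their short proofs.

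\begin{definition}
A \emph{positive configuration} of rank $r$ is a sequence $V=(v_1,\ldots,v_n)$ of vectors in $\R^r$, with $n\geq r$, such that $\det(v_{s_1},\ldots,v_{s_r})>0$ whenever $s_1<\cdots<s_r$. We write $K(V)$ for the cone spanned by these vectors.
\end{definition}

\begin{definition}
A \emph{representation} of $b\in\R^r$ is a function $\nu\colon[n]\to\R$ with $\sum_s\nu(s)v_s=b$. For an $r$-element set $G\subseteq[n]$, the \emph{expansion} of $b$ in $G$ is the unique representation supported on $G$. A \emph{sign test} asks for the sign of one coefficient of one expansion.
\end{definition}

By Cramer's rule, a sign test asks on which side of a hyperplane spanned by $r-1$ of the vectors $b$ lies.

\begin{example}
\label{ex:moment}
The vectors $v_s=(1,s,\ldots,s^d)$ form a positive configuration of rank $d+1$, since their maximal minors are Vandermonde determinants. We call it the \emph{moment configuration}. We have $x\in C_d(n)$ if and only if $b=(1,x)$ lies in $K(V)$.

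Let $L$ be the linear functional on polynomials of degree at most $d$ with $L(1)=1$ and $L(t^j)=x_j$. The expansion of $b$ in $G$ is
\begin{equation}
\label{eq:lagrange}
\nu(s)=\frac{L(p_{G\setminus\{s\}})}{p_{G\setminus\{s\}}(s)}\quad(s\in G),
\qquad\text{where } p_S(t)=\prod_{u\in S}(t-u).
\end{equation}
All $d+1$ coefficients can be computed in $O(d^2)$ arithmetic operations, by multiplying out $p_G$ once and then dividing by each linear factor.
\end{example}

\begin{lemma}
\label{lem:alternate}
Let $V$ be a positive configuration of rank $r$, and let $\delta$ be a nonzero representation of $0$. Then there are indices $u_0<u_1<\cdots<u_r$ at which $\delta$ is nonzero and alternates in sign.
\end{lemma}

\begin{proof}
Suppose not. Then $[n]$ can be cut into at most $r$ nonempty intervals, on none of which $\delta$ takes both signs. Since $n\geq r$, we may cut further to get exactly $r$ intervals $I_1<\cdots<I_r$. Put $c_j=\sum_{s\in I_j}|\delta(s)|v_s$, unless $\delta$ vanishes on $I_j$, in which case put $c_j=v_s$ for some $s\in I_j$. By multilinearity, $\det(c_1,\ldots,c_r)>0$. But $\sum_s\delta(s)v_s=0$ is a nontrivial linear relation among the $c_j$, which is a contradiction.
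\end{proof}

From here through Section~\ref{sec:search}, we fix a positive configuration $V$ of even rank $r=2m\geq 2$ and a vector $b\in\R^r$, and we set $N=n-2m$. Odd rank is reduced to this case in Section~\ref{sec:cyclic}.

\begin{definition}
Let $\Y$ be the set of integer sequences $\lambda$ with $0\leq\lambda_1\leq\cdots\leq\lambda_m\leq N$. We view these as the Young diagrams in an $m\times N$ rectangle, with rows listed from shortest to longest. Put $a_j=\lambda_j+2j-1$. The \emph{$j$th pair} of $\lambda$ is $\{a_j,a_j+1\}$, and the \emph{frame} $F(\lambda)$ is the union of the $m$ pairs.
\end{definition}

Thus frames are exactly the unions of $m$ disjoint pairs of consecutive elements of $[n]$.

\begin{definition}
Write the expansion of $b$ in $F(\lambda)$ as
\[
b=\sum_{j=1}^m\bigl(\alpha_jv_{a_j}+\beta_jv_{a_j+1}\bigr).
\]
We call the $\alpha_j$ the \emph{left coefficients} and the $\beta_j$ the \emph{right coefficients} of $\lambda$. The diagram $\lambda$ is a \emph{solution} if all of these are nonnegative.
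\end{definition}

\begin{lemma}
\label{lem:exists}
We have $b\in K(V)$ if and only if there is a solution.
\end{lemma}

\begin{proof}
A solution exhibits $b$ as an element of $K(V)$. Conversely, suppose $b\in K(V)$. The nonnegative representations of $b$ form a nonempty polyhedron. Let $\mu$ be its lexicographically least point, obtained by minimizing $\mu(1)$, then $\mu(2)$, and so on. Let $s_1$ be the least element of the support of $\mu$, and let $s_{j+1}$ be the least element of the support which is at least $s_j+2$. When there is no such element, we use the value $\infty$.

Suppose $s_{m+1}<\infty$. The $2m+1$ vectors indexed by
\[
s_1<s_1+1<s_2<s_2+1<\cdots<s_m+1<s_{m+1}
\]
satisfy a nontrivial linear relation $\delta$, whose signs alternate by Lemma~\ref{lem:alternate}. We may assume that $\delta$ is positive exactly at $s_1,\ldots,s_{m+1}$. For small $\varepsilon>0$, the representation $\mu-\varepsilon\delta$ is nonnegative and lexicographically smaller than $\mu$. This is impossible, so $s_{m+1}=\infty$.

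Now put $\lambda_j=\min\{s_j-2j+1,N\}$, which defines an element of $\Y$. As long as $\lambda_j=s_j-2j+1$, the $j$th pair is $\{s_j,s_j+1\}$. If this equality first fails at $j$, then $\lambda_j=\cdots=\lambda_m=N$, so the remaining pairs fill $[a_j,n]$, and $a_j<s_j$. In either case $\mu$ is supported on $F(\lambda)$, and so $\lambda$ is a solution.
\end{proof}

\begin{example}
\label{ex:running}
Our running example is the moment configuration with $d=3$ and $n=6$, so that $m=N=2$. Take $x=(7/2,\,91/6,\,147/2)$, the moments of the uniform distribution on $[6]$. The following expansions will be used later.
\[
\begin{array}{c|c|c}
\lambda & F(\lambda) & (\alpha_1,\beta_1,\alpha_2,\beta_2)\\ \hline
(0,0) & \{1,2,3,4\} & (-4,\,20,\,-25,\,15)/6\\
(0,1) & \{1,2,4,5\} & (1,\,20,\,-10,\,25)/36\\
(0,2) & \{1,2,5,6\} & (1,\,5,\,5,\,1)/12\\
(1,1) & \{2,3,4,5\} & (4,\,-1,\,-1,\,4)/6\\
(1,2) & \{2,3,5,6\} & (25,\,-10,\,20,\,1)/36
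\end{array}
\]
We see that $(0,2)$ is a solution.
\end{example}

\section{Windows}
\label{sec:windows}

A negative left coefficient suggests that a pair should move to the right, and a negative right coefficient suggests that it should move to the left. A single suggestion of this kind can be wrong. In Example~\ref{ex:running}, the empty diagram has $\alpha_1<0$, although its first pair is already in place. We now single out at most two suggestions, at least one of which must be right.

\begin{definition}
Let $\lambda\in\Y$. Let $i$ be the largest index with $\alpha_i<0$, or $i=0$ if there is none. Let $k$ be the smallest index greater than $i$ with $\beta_k<0$, or $k=m+1$ if there is none. The \emph{window} of $\lambda$ is $(i,k)$.
\end{definition}

By construction, $\alpha_j\geq0$ and $\beta_j\geq 0$ whenever $i<j<k$. The window is $(0,m+1)$ exactly when $\lambda$ is a solution.

\begin{proposition}
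\label{prop:window}
Let $\lambda^*$ be a solution, and let $\lambda$ be a diagram which is not a solution and has window $(i,k)$.
\begin{enumerate}
\item Either $i\geq1$ and $\lambda^*_i>\lambda_i$, or $k\leq m$ and $\lambda^*_k<\lambda_k$ (or both).
\item If $i\geq1$ and $k\leq m$, then $\lambda_i<\lambda_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu$ and $\mu$ be the expansions of $b$ in $F(\lambda)$ and $F(\lambda^*)$. Since $\mu$ is nonnegative and $\nu$ is not, $\delta=\nu-\mu$ is a nonzero representation of $0$. Lemma~\ref{lem:alternate} gives indices $u_0<\cdots<u_{2m}$ at which $\delta$ alternates in sign.

We have $\delta\leq\nu$, so $\delta$ can be positive only on $F(\lambda)$. Any two of the $u_j$ at which $\delta$ is positive differ by at least $2$, and therefore lie in different pairs of $\lambda$. So there are at most $m$ of them. It follows that $\delta$ is negative at $u_0,u_2,\ldots,u_{2m}$ and positive at $u_1,u_3,\ldots,u_{2m-1}$, and that
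\[
u_{2j-1}\in\{a_j,a_j+1\}\qquad\text{for all } j\in[m].
\]

Consider the set $U=\{u_{2i},u_{2i+2},\ldots,u_{2k-2}\}$. It has $k-i$ elements, any two of which differ by at least $2$. If $i\geq1$, then $\delta(a_i)\leq\alpha_i<0$, which forces $u_{2i-1}=a_i+1$. If $k\leq m$, then $\delta(a_k+1)\leq\beta_k<0$, which forces $u_{2k-1}=a_k$. Hence
\begin{equation}
\label{eq:U}
\min U\geq a_i+2\ \text{ if } i\geq1,
\qquad
\max U\leq a_k-1\ \text{ if } k\leq m.
\end{equation}
So each $u\in U$ is either outside $F(\lambda)$ or in the $j$th pair for some $i<j<k$, and in both cases $\nu(u)\geq0$. Since $\delta(u)<0$, we get $\mu(u)>0$. The elements of $U$ therefore lie in $k-i$ different pairs of $\lambda^*$.

Suppose (1) fails. If $i\geq 1$, then $\lambda_i^*\leq\lambda_i$, so the first $i$ pairs of $\lambda^*$ lie in $[1,a_i+1]$. If $k\leq m$, then $\lambda^*_k\geq\lambda_k$, so the pairs of $\lambda^*$ numbered $k$ through $m$ lie in $[a_k,n]$. By~\eqref{eq:U}, none of these pairs meets $U$. Only $k-i-1$ pairs remain, which is a contradiction.

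For (2), we use~\eqref{eq:U} again to get $(a_k-1)-(a_i+2)\geq2(k-i-1)$. Since $a_k-a_i=\lambda_k-\lambda_i+2(k-i)$, this says that $\lambda_k-\lambda_i\geq1$.
\end{proof}

\begin{example}
\label{ex:ambiguous}
The signs do not determine which alternative in (1) holds. Keep $d=3$ and $n=6$, and take $\lambda=(0,2)$. The moments of the distribution $(1,1,4,4,0,0)/10$ have expansion $(-1,7,6,-2)/10$ in $F(\lambda)$, and those of $(0,0,4,4,1,1)/10$ have expansion $(-2,6,7,-1)/10$. The signs agree, and the window is $(1,2)$ in both cases. The first point has the solution $(0,0)$, which satisfies only the second alternative. The second point has the solution $(2,2)$, which satisfies only the first.
\end{example}

\section{Paths of Young Diagrams}
\label{sec:paths}

The ambiguity in Example~\ref{ex:ambiguous} disappears if we know that $\lambda$ is contained in $\lambda^*$. This gives our first test.

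\begin{definition}
The \emph{path test} starts at the empty diagram and repeats the following steps.
\begin{enumerate}
\item Expand $b$ in $F(\lambda)$. If $\lambda$ is a solution, accept.
\item Let $i$ be the largest index with $\alpha_i<0$. If there is none, or if $\lambda_i=N$, reject.
\item Add one box to row $i$ and to each later row of the same length.
\end{enumerate}
\end{definition}

Step (3) removes $a_i$ from the frame and inserts the first unused index to its right. It is thus a single pivot, of the kind used in Pr\'ekopa's dual method~\cite{Pre90}. Our bound comes from the choice of the starting frame and of the index that leaves.

\begin{theorem}
\label{thm:path}
The path test stops after at most $mN$ pivots, and it accepts if and only if $b\in K(V)$.
\end{theorem}

\begin{proof}
Each pivot produces a strictly larger diagram in $\Y$, which gives the bound. The test accepts only at a solution, so it rejects when $b\notin K(V)$.

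Suppose $b\in K(V)$, and fix a solution $\lambda^*$ by Lemma~\ref{lem:exists}. We show by induction that the test never rejects and that $\lambda_j\leq\lambda^*_j$ for all $j$ at every stage. The inequalities hold for the empty diagram. Assume that they hold for $\lambda$, and that $\lambda$ is not a solution. They rule out the second alternative in Proposition~\ref{prop:window}(1), so $i\geq 1$ and $\lambda_i<\lambda_i^*\leq N$. The test therefore proceeds to step (3). Each row $j$ which receives a box satisfies $\lambda^*_j\geq\lambda^*_i>\lambda_i=\lambda_j$, so the inequalities still hold afterwards.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, the path test visits $(0,0)$, $(0,1)$, and $(0,2)$. Both pivots have $i=2$, and the misleading coefficient $\alpha_1$ of the empty diagram is never used.
\end{example}

\section{Weighted Search}
\label{sec:search}

To reduce the dependence on $N$ to a logarithm, we would like to run a binary search for the length of each row. The guesses for different rows need not form a Young diagram, so we first extend Proposition~\ref{prop:window} to arbitrary guesses.

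\begin{definition}
To \emph{probe} a vector $z\in[0,N]^m$, put $\lambda_j=\max\{z_1,\ldots,z_j\}$ and expand $b$ in $F(\lambda)$. The probe \emph{succeeds} if $\lambda$ is a solution. Otherwise, let $(i,k)$ be the window of $\lambda$. Put $h=m+1$ if $k=m+1$, and let $h$ be the least index with $z_h=\lambda_k$ if $k\leq m$. The \emph{outcome} of the probe is $(i,h)$.
\end{definition}

\begin{lemma}
\label{lem:probe}
Suppose that a probe of $z$ fails with outcome $(i,h)$, and that $\lambda^*$ is a solution. Then $i<h$, and
\begin{equation}
\label{eq:clause}
\bigl(i\geq1\text{ and }\lambda^*_i>z_i\bigr)
\quad\text{or}\quad
\bigl(h\leq m\text{ and }\lambda^*_h<z_h\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $h\leq i$, then $i\geq1$, $k\leq m$, and $\lambda_i\geq z_h=\lambda_k$, contrary to Proposition~\ref{prop:window}(2). So $i<h$. Now apply Proposition~\ref{prop:window}(1). The first alternative gives $\lambda^*_i>\lambda_i\geq z_i$. Since $h\leq k$, the second gives $\lambda^*_h\leq\lambda^*_k<\lambda_k=z_h$.
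\end{proof}

We cannot tell which half of~\eqref{eq:clause} is true, so we give extra weight to both. Guessing a quantile of a weight function and then raising the weights on the indicated side is an idea of Horstein~\cite{Hor}. Reweighting was applied to linear programming by Clarkson~\cite{Cla}, and our potential argument is of the standard multiplicative weights type~\cite{AHK}. Here half of the advice may be false, and we compensate by using a different quantile in each row. Put
\[
q_j=1-\frac{j}{m+1}\quad(0\leq j\leq m+1),
\qquad
R=1+\bigl\lfloor m(m+1)^2\ln(N+1)\bigr\rfloor.
\]

\begin{definition}
The \emph{weighted test} keeps a positive function $w_j$ on $[0,N]$ for each $j\in[m]$, with total weight $W_j=\sum_yw_j(y)$. Initially every $w_j(y)$ is $1$. A \emph{round} consists of the following steps.
\begin{enumerate}
\item For each $j$, let $z_j$ be the least integer with $\sum_{y\leq z_j}w_j(y)\geq q_jW_j$.
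\item Probe $z$. If the probe succeeds, accept. If its outcome $(i,h)$ has $h\leq i$, reject.
\item If $i\geq1$, multiply $w_i(y)$ by $1+2/m$ for all $y>z_i$. If $h\leq m$, multiply $w_h(y)$ by $1+2/m$ for all $y<z_h$.
\end{enumerate}
If it has not accepted after $R$ rounds, the test rejects.
\end{definition}

\begin{example}
In Example~\ref{ex:running} we have $q_1=2/3$ and $q_2=1/3$, and step (3) doubles weights. The test runs as follows.
\[
\begin{array}{c|c|c|c|c}
w_1 & w_2 & z & \lambda & \text{outcome}\\ \hline
(1,1,1) & (1,1,1) & (1,0) & (1,1) & (2,3)\\
(1,1,1) & (1,2,2) & (1,1) & (1,1) & (2,3)\\
(1,1,1) & (1,2,4) & (1,1) & (1,1) & (2,3)\\
(1,1,1) & (1,2,8) & (1,2) & (1,2) & (0,1)\\
(2,1,1) & (1,2,8) & (1,2) & (1,2) & (0,1)\\
(4,1,1) & (1,2,8) & (0,2) & (0,2) & \text{success}
\end{array}
\]
\end{example}

\begin{theorem}
\label{thm:weighted}
The weighted test accepts if and only if $b\in K(V)$. It uses at most $1+m(m+1)^2\ln(N+1)$ expansions.
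\end{theorem}

\begin{proof}
There is one expansion in each round, and the test accepts only at a solution. So it suffices to show that it accepts when $b\in K(V)$. Fix a solution $\lambda^*$. By Lemma~\ref{lem:probe}, the test never rejects in step (2). Define
\[
\Phi=\prod_{j=1}^m\frac{w_j(\lambda^*_j)}{W_j}.
\]
Initially $\Phi=(N+1)^{-m}$, and $\Phi\leq1$ at all times.

Consider a round whose probe fails with outcome $(i,h)$. No weight decreases, and by~\eqref{eq:clause} at least one factor in the numerator of $\Phi$ is multiplied by $(m+2)/m$.

Next we bound the denominator. By the choice of $z$, the part of $w_i$ above $z_i$ has weight at most $(1-q_i)W_i$, and the part of $w_h$ below $z_h$ has weight at most $q_hW_h$. The denominator is therefore multiplied by at most
\begin{equation}
\label{eq:denominator}
\Bigl(1+\frac2m(1-q_i)\Bigr)\Bigl(1+\frac2m\,q_h\Bigr).
\end{equation}
This includes the cases $i=0$ and $h=m+1$, because $q_0=1$ and $q_{m+1}=0$. Since $i<h$, we have
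\[
(1-q_i)+q_h=1-\frac{h-i}{m+1}\leq\frac{m}{m+1}.
\]
By the inequality of arithmetic and geometric means, the product~\eqref{eq:denominator} is at most $\bigl(\frac{m+2}{m+1}\bigr)^2$. So the round multiplies $\Phi$ by at least
\[
\frac{m+2}{m}\cdot\frac{(m+1)^2}{(m+2)^2}
=\Bigl(1-\frac{1}{(m+1)^2}\Bigr)^{-1}\geq e^{1/(m+1)^2}.
\]
If the first $T$ probes all fail, then $(N+1)^{-m}e^{T/(m+1)^2}\leq1$, and so $T\leq m(m+1)^2\ln(N+1)<R$. Thus one of the first $R$ probes succeeds.
\end{proof}

\begin{remark}
If we used medians in every row and multiplied weights by $1+\varepsilon$, the denominator could grow by $(1+\varepsilon/2)^2$ while the numerator grew only by $1+\varepsilon$. The gain in the proof comes from the inequality $i<h$ together with the decrease of the $q_j$. Note also that any cutoff larger than $R$ works, so the natural logarithm may be replaced by the binary length of $N+1$.
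\end{remark}

If we count only expansions, and not the work needed to choose them, then we can save a factor of $m$.

\begin{proposition}
\label{prop:counting}
Whether $b\in K(V)$ can be decided from the signs of at most $1+(m+1)\ln\binom{N+m}{m}$ expansions.
\end{proposition}

\begin{proof}
We keep a set $S\subseteq\Y$ which contains every solution, starting with $S=\Y$. If $S$ is empty, we reject. Otherwise, let $z_j$ be the least integer such that at least $q_j|S|$ diagrams $\kappa\in S$ have $\kappa_j\leq z_j$, and probe $z$. We accept if the probe succeeds, and reject if its outcome has $h\leq i$. In the remaining case, we delete from $S$ every $\kappa$ satisfying both
\[
(i=0\text{ or }\kappa_i\leq z_i)\qquad\text{and}\qquad(h=m+1\text{ or }\kappa_h\geq z_h),
\]
and repeat. By Lemmas~\ref{lem:exists} and~\ref{lem:probe}, no solution is deleted and every rejection is correct. The first condition holds for at least $q_i|S|$ diagrams, and the second fails for at most $q_h|S|$. So we delete at least $(q_i-q_h)|S|\geq|S|/(m+1)$ diagrams. After $T$ rounds we have $|S|\leq e^{-T/(m+1)}\binom{N+m}{m}$, and another probe is made only if $|S|\geq1$.
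\end{proof}

\section{Cyclic Polytopes and Moments}
\label{sec:cyclic}

We now let $V$ have any rank $r\geq1$.

\begin{definition}
An \emph{end set} is a subset $A\subseteq\{1,n\}$ such that $r-|A|$ is even. The \emph{contraction} $V/A$ consists of the images of the vectors $v_s$, $s\notin A$, modulo the span of the vectors $v_e$, $e\in A$. An \emph{$A$-frame} is a set $A\cup F$, where $F\subseteq[n]\setminus A$ is a frame of $V/A$.
\end{definition}

The contraction is a positive configuration of even rank: we compute its determinants by inserting $v_1$ as a first column if $1\in A$, and $v_n$ as a last column if $n\in A\setminus\{1\}$. If its rank is $0$, we regard the empty frame as a solution. Write $\bar b$ for the image of $b$. The expansion of $\bar b$ in $F$ is obtained from the expansion of $b$ in $A\cup F$ by ignoring the coefficients on $A$.

\begin{lemma}
\label{lem:ends}
Let $G$ be an $A$-frame and let $e\in A$. For $c\in\R^r$, let $\varphi_e(c)$ be the coefficient of $v_e$ in the expansion of $c$ in $G$. Then $\varphi_e\geq0$ is a facet inequality of $K(V)$.
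\end{lemma}

\begin{proof}
The functional $\varphi_e$ equals $1$ at $v_e$ and vanishes on the other $r-1$ vectors indexed by $G$, which are linearly independent. For $s\notin G$, the sign of $\varphi_e(v_s)$ is that of the determinant of the columns indexed by $G$, with $v_s$ in place of $v_e$. Sorting these columns moves $v_s$ past whole pairs only. So the determinant is positive.
\end{proof}

This gives a test in every rank. Choose an end set $A$ and apply either of our tests to $\bar b$ and $V/A$. If it rejects, then $b\notin K(V)$. If it accepts at a frame $F$, expand $b$ in $A\cup F$. The coefficients on $F$ are nonnegative, so by Lemma~\ref{lem:ends} we have $b\in K(V)$ if and only if the coefficients on $A$ are nonnegative too. In particular, for every end set $A$, each $b\in K(V)$ has a nonnegative expansion in some $A$-frame, and our tests find one.

\begin{proposition}
\label{prop:facet}
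If $b\notin K(V)$, then a facet inequality violated by $b$ can be found with $O(\log(r+1))$ runs of either test.
\end{proposition}

\begin{proof}
For $0\leq j\leq r$, let $V_j$ consist of the images of $v_{j+1},\ldots,v_n$ modulo the span of $v_1,\ldots,v_j$, and let $b_j$ be the image of $b$. Then $V_j$ is a positive configuration of rank $r-j$. We have $b_0\notin K(V_0)$ and $b_r=0\in K(V_r)$, so by bisection we can find $j$ with $b_j\notin K(V_j)$ and $b_{j+1}\in K(V_{j+1})$.

Let $A$ be the end set of $V_j$ which contains its first index. The image of $b_j$ lies in $K(V_j/A)$, since it is also an image of $b_{j+1}$. One more run therefore finds an $A$-frame in which $b_j$ has nonnegative coefficients outside $A$. As $b_j\notin K(V_j)$, we have $\varphi_e(b_j)<0$ for some $e\in A$. Compose $\varphi_e$ with the quotient map. By Lemma~\ref{lem:ends}, the resulting functional is nonnegative on every $v_s$ and vanishes on $r-1$ of them. It is negative at $b$.
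\end{proof}

We can now answer Ziegler's question.

\begin{theorem}
\label{thm:main}
Let $n>d\geq1$, let $x\in\R^d$, and put $m=\lceil d/2\rceil$. Each of our two tests decides whether $x\in C_d(n)$, using $x$ only through sign tests.
\begin{enumerate}
\item The path test uses at most $m(n-d-1)$ pivots and $O(d^2n)$ arithmetic operations and comparisons.
\item The weighted test examines at most $1+m(m+1)^2\ln(n-d)$ simplices. It uses $O(d^4\log n)$ sign tests and $O(d^5\log n+d^3\log^2n)$ arithmetic operations and comparisons. For rational $x$, it runs in time polynomial in $\log n$ and the binary length of $x$.
\end{enumerate}
If $x\in C_d(n)$, each test finds $d+1$ vertices whose convex hull contains $x$. If $x\notin C_d(n)$, a violated facet inequality can be found at $O(\log(d+1))$ times the cost.
\end{theorem}

\begin{proof}
Take the moment configuration and $b=(1,x)$. Let $A=\emptyset$ if $d$ is odd, and $A=\{1\}$ if $d$ is even. In both cases $V/A$ has rank $2m$ and $N=n-d-1$. Correctness and the numbers of pivots, simplices, and sign tests follow from Theorems~\ref{thm:path} and~\ref{thm:weighted} and Lemma~\ref{lem:ends}. It remains to count operations.

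In the path test, the first expansion costs $O(d^2)$ operations. We store the numbers $p_{G\setminus\{s\}}(s)$ for $s$ in the current $A$-frame $G$. When an index $u$ enters, put $G'=G\cup\{u\}$. The linear relation supported on $G'$ has coefficients $1/p_{G'\setminus\{s\}}(s)$, and subtracting a multiple of it gives the next expansion. So the expansion and the stored numbers can be updated in $O(d)$ operations per pivot, for a total of $O(d^2n)$.

In the weighted test, each expansion costs $O(d^2)$ operations by Example~\ref{ex:moment}. We store $w_j$ in the binary tree obtained by repeatedly halving $[0,N]$, and we create the children of a node only when that node is first visited. Each node records the total weight of its interval and a factor which has yet to be passed on to its children. Multiplying the weights on an initial or final interval, or finding a quantile, then takes $O(\log n)$ operations along one path from the root. At most two of the $w_j$ change in a round. So after $O(d\log n)$ operations of setup, each of the $O(d^3\log n)$ rounds costs $O(d^2+\log n)$ operations.

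Every stored weight is a sum of at most $n$ powers of $(m+2)/m$, with exponents at most the number of rounds. These numbers, and for rational $x$ the numbers arising in~\eqref{eq:lagrange}, have polynomial binary length. This proves (2). Finally, every expansion used in Proposition~\ref{prop:facet} can be read off from an expansion of $b$ in the moment configuration, so the same cost estimates apply to those runs.
\end{proof}

The standard facet counting argument for decision trees shows that, for each fixed $d\geq2$, the number of sign tests in (2) is optimal up to a constant factor.

\begin{proposition}
\label{prop:lower}
Any decision tree which decides membership in $C_d(n)$ from signs of affine functions of $x$ has depth at least $\log_3\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}$.
\end{proposition}

\begin{proof}
Let $S$ be a union of $\lfloor d/2\rfloor$ disjoint pairs of consecutive indices, together with the additional index $1$ if $d$ is odd. Then $p_S$ is nonnegative on $[n]$ and has $d$ zeros there, so $L(p_S)\geq0$ is a facet inequality. The binomial coefficient counts these sets.

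A tree of depth $H$ has fewer than $3^H$ internal nodes, so it is enough to show that each facet hyperplane is the zero set of a function in the tree. We may assume that these functions are nonconstant. If some facet hyperplane is not such a zero set, then that facet contains a point at which none of the functions vanishes. All nearby points reach the same leaf, including points outside $C_d(n)$, and this is a contradiction.
\end{proof}

We finish with two applications. The first concerns the extremal problem for which Pr\'ekopa's method was designed. The description of the optimal distributions is classical~\cite{KS,Pre90}, and our contribution is the bound on the work needed to find them.

\begin{corollary}
\label{cor:bounds}
Let $x\in C_d(n)$, and let $f\colon[n]\to\R$ have nonnegative divided differences of order $d+1$. Among the distributions on $[n]$ with moments $x$, one which minimizes and one which maximizes the expectation of $f$ can be found with $O(d^3\log n)$ expansions.
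\end{corollary}

\begin{proof}
There is one end set with $n\notin A$ and one with $n\in A$. For either choice, the weighted test finds a distribution $\mu$ with moments $x$ supported on an $A$-frame $G$. Let $P$ be the polynomial of degree at most $d$ which agrees with $f$ on $G$. For $s\notin G$, the difference $f(s)-P(s)$ is $p_G(s)$ times a divided difference of order $d+1$. If $n\notin A$, then $p_G\geq0$ on $[n]$, so $f\geq P$ there. Every distribution with moments $x$ then gives $f$ an expectation of at least $L(P)$, with equality for $\mu$. If $n\in A$, the inequalities are reversed.
\end{proof}

\begin{example}
Consider $n-1$ events, and let $X$ be one more than the number of them which occur. The first $d$ inclusion-exclusion sums determine the first $d$ moments of $X$. The function equal to $(-1)^{d+1}$ at $1$ and to $0$ elsewhere satisfies the hypothesis of Corollary~\ref{cor:bounds}. So the sharp Bonferroni-type bounds of order $d$ on the probability of the union~\cite{Pre88,BP} can be computed with $O(d^3\log n)$ expansions.
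\end{example}

Since the weighted test allows $n$ to be exponentially large, it also applies to the infinite problem studied in~\cite{IKLS}. We use the following form of Tchakaloff's theorem~\cite{BT}: if a probability measure on $\{0,1,2,\ldots\}$ has finite moments up to order $d$, then some finitely supported probability measure on the same set has the same moments up to that order.

\begin{corollary}
\label{cor:N0}
Let $x\in\mathbb{Q}^d$ have common denominator $D\geq1$ and satisfy $x_d\geq0$. Put $M=\max\{d,\,Dx_d+1\}$. Then $x$ is the vector of the first $d$ moments of a probability measure on $\{0,1,2,\ldots\}$ if and only if it is so for a measure on $[0,M]$. The weighted test decides this, and constructs such a measure if there is one, with $O(d^3\log(M+1))$ expansions and in time polynomial in the binary length of $x$.
\end{corollary}

\begin{proof}
The vectors $(1,s,\ldots,s^d)$ form a positive configuration on any interval of at least $d+1$ integers, and the proof of Theorem~\ref{thm:main} applies to $[0,M]$ without change. So we need only prove the bound on the support.

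Suppose that $x$ is the moment vector of a measure on $\{0,1,2,\ldots\}$. By Tchakaloff's theorem, we may take the measure to be supported on an interval $[0,n']$ with $n'\geq d$. Then there is also such a measure $\mu$ supported on an $A$-frame $G$ of this interval, where $A$ is $\emptyset$ or $\{0\}$. Let $u$ be the largest point of the support of $\mu$. We may assume $u\geq2$.

Let $S$ be the set of points of the support which are smaller than $u-1$. The pair of $G$ containing $u$ is disjoint from $S$, so $|S|\leq d-1$. The polynomial $p_S$ has integer coefficients, and $0<p_S(s)\leq s^{d-1}$ for $s\in\{u-1,u\}$. It vanishes on the rest of the support, so $L(p_S)$ is a positive multiple of $1/D$. Hence
\[
\frac1D\leq L(p_S)\leq\mu(u-1)(u-1)^{d-1}+\mu(u)u^{d-1}\leq\frac{x_d}{u-1}.
\]
Therefore $u\leq Dx_d+1\leq M$.
\end{proof}

\end{document}
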